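# Gaussian Fluctuations of Weakly Non-Hermitian Coulomb Gases at Every Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear statistics of a log-gas on the line and of a Coulomb gas in the plane obey different central limit theorems. Molag, Akemann and Duits showed, using its explicit correlation kernel, that the elliptic Ginibre ensemble interpolates between the two. We prove that this interpolation is universal. It holds at every inverse temperature $\beta>0$, and near every bulk point of every smooth confining potential $U(\operatorname{Re}z)+(\operatorname{Im}z)^2/t$. The fluctuations are Gaussian throughout the mesoscopic phase diagram. For the elliptic potential we obtain a single formula, uniform in the non-Hermiticity parameter and in the location and scale of the test function. It also gives an interpolating limit theorem at the spectral edge. The proof uses neither correlation kernels nor free energy expansions.

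**MSC class:** 60B20; 60F05; 82B21; 35R35.

## I. Introduction

Trapped free fermions on the line are described by the Gaussian unitary ensemble (GUE), and rapidly rotating fermions in the plane by the Ginibre ensemble. Both are Coulomb gases at inverse temperature $\beta=2$. Other values of $\beta$ describe interacting particles: the Calogero model on the line and Laughlin's quantum Hall states in the plane.

In both dimensions, smooth linear statistics are asymptotically Gaussian without normalization. On the line this is due to Johansson [1]; see [2] for mesoscopic scales and [3] for curves. In the plane it was proved for $\beta=2$ by Rider and Virág [4] and by Ameur, Hedenmalm and Makarov [5]. General $\beta$ was treated by Leblé and Serfaty [6] and by Bauerschmidt, Bourgade, Nikula and Yau [7]; see also [8]. The variance is a squared $H^{1/2}$ norm on the line and a squared $H^1$ norm in the plane.

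The passage between the two dimensions is called weak non-Hermiticity. Its microscopic theory began with Fyodorov, Khoruzhenko and Sommers [9] and Bender [10]; see [11, 12] for more general potentials. The mesoscopic theory was started by Molag, Akemann and Duits [13]. They took the elliptic Ginibre ensemble with $\tau=1-\kappa n^{-\alpha}$ and test functions on the scale $n^{-\gamma}$. They found a GUE variance for $\gamma<\alpha$, a Ginibre variance for $\alpha<\gamma<(1+\alpha)/2$, and an interpolation for $\gamma=\alpha$. They proved Gaussianity for $\gamma=\alpha$ and conjectured it in the other mesoscopic regimes. Their analysis requires $\beta=2$ and a quadratic potential.

Is this crossover a general law of Coulomb gases? The theorems of [6, 7] concern a fixed potential, and their mesoscopic test functions are supported inside the droplet. Here the droplet collapses to a line, and for $\gamma\le\alpha$ the test function covers its whole width. We show that the answer is yes, at every temperature.

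### A. Setup: Coulomb gases and linear statistics

For $\beta>0$ and a confining potential $V$, let
$$
d\mathbb P_n=\frac1{Z_n}\prod_{i<j}|z_i-z_j|^\beta\prod_{j=1}^n e^{-\frac\beta2 nV(z_j)}\,d^2z_j .
$$
Let $\sigma_V$ be the equilibrium measure and $S$ its support, the droplet. We write $z=x+iy$ and
$$
\operatorname{Fluct}(f)=\sum_{j=1}^n f(z_j)-n\int f\,d\sigma_V .
$$
Our test functions are real and have the form
$$
f(z)=F\Big(\frac{z-z_*}{\ell}\Big),\qquad \operatorname{supp}F\subset \overline{B(0,1)},\quad \|F\|_{C^3}\le C_0. \tag{1}
$$

Let $f^S$ be the bounded harmonic extension of $f|_S$. Its value at $z$ is the mean of $f$ at the first visit to $S$ of a Brownian motion started at $z$. Its Dirichlet energy is
$$
\mathcal D_S(f)=\inf_{h\in C_c^\infty(\mathbb C\setminus S)}\int|\nabla(f-h)|^2=-\int f^S\Delta f .
$$
All our results follow from the formula
$$
\log\mathbb E_n e^{\operatorname{Fluct}(f)}=\frac1{2\pi}\Big(\frac1\beta-\frac14\Big)\int\Delta f\,\big(\mathbf 1_S+(\log\Delta V)^S\big)+\frac{\mathcal D_S(f)}{4\pi\beta}+\text{error}. \tag{2}
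$$
For a fixed regular droplet and macroscopic $f$, this is the theorem of [6]. We prove it uniformly as the droplet degenerates.

### B. Universality of the crossover

Let $U\in C^\infty(\mathbb R)$ satisfy $\liminf_{|x|\to\infty}U(x)/\log|x|>2$, and let $\sigma$ be its equilibrium measure on $\mathbb R$. Fix an interior point $x_0$ of $\operatorname{supp}\sigma$ at which the density $\sigma(x_0)$ is positive. Consider the almost-Hermitian potential
$$
V_t(z)=U(x)+y^2/t. \tag{3}
$$

**Theorem I.1.** *There are absolute constants $c,C>0$, and $t_0>0$ depending on $U$ and $x_0$, with the following property. Let $\beta>0$ and $0<t\le t_0$, and let $f$ be as in (1). If*
$$
\mathcal L:=\min\Big\{\sqrt{nt},\ \ell\sqrt{n/t},\ (\ell+|z_*-x_0|)^{-1}\Big\}\ge(\log n)^C,
$$
*then (2) holds for $V_t$ with error $O(\mathcal L^{-c})$. The implied constant depends only on $\beta,U,x_0,C_0$.*

The interparticle distance is of order $\sqrt{t/n}$. The first two entries of $\mathcal L$ are the width of the droplet and the scale of $f$, measured in this unit.

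**Corollary I.2 (Universal phase diagram).** *Let $t=\kappa n^{-\alpha}$ with $\kappa>0$ and $0<\alpha<1$. Let $0<\gamma<(1+\alpha)/2$ and $F\in C_c^3(\mathbb C)$. Then $\operatorname{Fluct}(F(n^\gamma(\cdot-x_0)))$ converges in distribution, with all moments, to a Gaussian. Its mean $m$ and variance $v$ are as follows.*

*(i) If $\gamma>\alpha$, then $m=0$ and $v=\frac1{2\pi\beta}\int_{\mathbb C}|\nabla F|^2$.*

*(ii) If $\gamma=\alpha$, put $w=\pi\kappa\sigma(x_0)$. Then $m=\frac1{2\pi}(\frac1\beta-\frac14)\int_{|y|\le w}\Delta F$ and*
$$
v=\frac1{2\pi\beta}\int_{|y|\le w}|\nabla F|^2+\frac1{4\pi^2\beta}\sum_\pm\iint_{\mathbb R^2}\Big|\frac{F(x\pm iw)-F(x'\pm iw)}{x-x'}\Big|^2dx\,dx'.
$$

*(iii) If $\gamma<\alpha$, then $m=0$ and $v=\frac1{2\pi^2\beta}\iint_{\mathbb R^2}\big|\frac{F(x)-F(x')}{x-x'}\big|^2dx\,dx'$.*

At $\beta=2$, our double integrals carry half the coefficients printed in [13, Theorems I.6 and I.7]. Our values agree with the classical GUE variance and with the fixed-$\tau$ formula in [13, Theorem I.4].

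### C. The elliptic ensemble and its edge

Now let $V(z)=x^2/(1+\tau)+y^2/(1-\tau)$, with $0\le\tau<1$. The droplet is the ellipse with semi-axes $1\pm\tau$. Put $t=1-\tau$.

**Theorem I.3.** *There are absolute constants $c,C>0$ with the following property. Let $\beta>0$ and $\tau\in[0,1)$, and let $f$ be as in (1). If*
$$
\mathcal L:=\min\Big\{\sqrt{nt},\ \ell\sqrt{n/t},\ nt\big(\ell+\operatorname{dist}(z_*,\{\pm(1+\tau)\})\big)\Big\}\ge(\log n)^C,
$$
*then (2) holds with error $O(\mathcal L^{-c})$. The implied constant depends only on $\beta$ and $C_0$.*

In particular, Corollary I.2 also holds for this potential, with $\sigma$ the semicircle law. This proves the Gaussianity conjectured in [13].

**Corollary I.4 (Crossover at the edge).** *Let $\tau=1-\kappa n^{-\alpha}$ with $0<\alpha<1$, and let $0<\gamma<\min\{\frac{1+\alpha}2,1-\alpha\}$. For $F\in C^3_c(\mathbb C)$, the statistic $\operatorname{Fluct}(F(n^\gamma(\cdot-1-\tau)))$ converges to a Gaussian with mean $\frac1{2\pi}(\frac1\beta-\frac14)\int_{S_\infty}\Delta F$ and variance $\mathcal D_{S_\infty}(F)/(2\pi\beta)$, where*
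$$
S_\infty=\begin{cases}(-\infty,0],&\gamma<2\alpha,\\ \{x\le-y^2/\kappa^2\},&\gamma=2\alpha,\\ \{x\le0\},&\gamma>2\alpha.\end{cases}
$$

The parabola meets the microscopic scale at $\alpha=1/3$, which is Bender's regime [10].

**Remark I.5.** Take $\ell\asymp1$ and $0<\alpha<1$. The variance then tends to that of the Gaussian $\beta$-ensemble, but the mean in (2) tends to zero. Johansson's correction to the mean [1], which is nonzero for $\beta\ne2$, is therefore absent in all these regimes.

Our theorems do not cover droplets of microscopic width, in particular $\alpha=1$. For $\alpha>1/3$ they also leave out the edge scales $1-\alpha\le\gamma<2/3$.

### D. Plan of the paper

Section II bounds the electrostatic potential. That step combines known devices: density bounds from the maximum principle [14, 15], and Lagrange polynomials [14, 16]. Sharper bounds inside a fixed droplet appear in [17].

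Section III treats the Ward identity, following the tradition of [1, 5, 18]. Its difficult term is the anisotropy, which [6, 7] control by comparing free energies. We control it by rotating the particles inside a randomly placed ellipse. The entropy inequality used there is familiar from Mermin–Wagner arguments [19]; see [20] for Coulomb gases.

Section IV determines the mean potential from local information and proves a general criterion for (2). Brownian motion takes the place of the explicit inversion of the Ward operator, and this makes the argument uniform in the geometry. Section V verifies the criterion for thin droplets.

## II. A priori estimates

We rescale so that the density is of order one. Thus $nV$ is replaced by an $n$-dependent potential $Q\in C^4(\mathbb C)$ with $\liminf_{|z|\to\infty} Q/\log|z|>2n$. Its equilibrium measure of mass $n$ is $\mu=\rho\mathbf 1_S$, where $\rho=\Delta Q/4\pi$. The function
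$$
\zeta(z)=Q(z)-2\int\log|z-w|\,d\mu(w)-\text{const}
$$
is nonnegative and vanishes on $S$ [21]. Put
$$
\lambda=\log n,\qquad \Sigma=\{\zeta\le\lambda^2\},\qquad \Gamma=\Sigma\setminus\operatorname{int}S .
$$
We take $n$ large, fix $s\in[\lambda^2,n]$, and use the scales
$$
r=s^5,\quad R=s^6,\quad d_0=s^{12},\quad d_1=s^{13},\quad d_2=s^{14},\quad L=s^{50}.
$$

**Assumption II.1.**

- We have $\Sigma\subset B(0,n^{C_0})$ and $\int e^{-\beta\zeta/4}\le n^{C_0}$.
- Within distance $L$ of $\Sigma$, we have $|\nabla Q|\le n^{C_0}$ and $C_0^{-1}\le\rho\le C_0$.
- On the same set, $|D^j\rho(z)|\le C_0(L+\operatorname{dist}(z,\mathbb C\setminus S))^{-j}$ for $j=1,2$.
- The function $f$ satisfies (1) with $\ell\ge L$.

The notation $X\prec Y$ means $|X|\lesssim\lambda^CY$ with an absolute exponent $C$. Implied constants may depend on $\beta$ and $C_0$. We fix a smooth radial probability density $\chi$ supported in $B(0,\frac12)$, and set $\chi_\varrho=\varrho^{-2}\chi(\cdot/\varrho)$.

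In Sections II–IV, $\mathbb P$ and $\mathbb E$ refer to the **tilted** law, proportional to $e^{\sum f(z_j)}d\mathbb P_n$. Define
$$
\nu=\sum_j\delta_{z_j}-\mu,\qquad \phi(z)=\int\log|z-w|\,d\nu(w),
$$
so that $\Delta\phi=2\pi\nu$.

**Lemma II.2.** *There is an event $\mathcal G$ with $\mathbb P(\mathcal G^c)\le n^Ce^{-c\lambda^2}$ on which all particles lie in $\Sigma$, their mutual distances are at least $e^{-\lambda^2}$, and*
$$
|\phi(z)|\le C\lambda^2+\log_+\frac1{\min_j|z-z_j|}\qquad(z\in\mathbb C). \tag{4}
$$
*The function $\psi=\mathbb E[\phi\mathbf 1_{\mathcal G}]$ is harmonic outside $\Sigma$ and satisfies $\psi\prec1$ everywhere.*

*Proof.* Put $\phi_j=\phi-\log|\cdot-z_j|$. Given the other particles, the density $p_j$ of $z_j$ is proportional to $qe^f$, where
$$
q=e^{\beta\phi_j-\beta\zeta/2}\propto e^{-\beta Q/2}\prod_{i\ne j}|\cdot-z_i|^\beta .
$$
For $z_0\in S$, the function $q\,e^{C|\cdot-z_0|^2}$ is subharmonic in $B(z_0,1)$. Hence $q\le C\int q$ on $S$. Outside $S$, the function $\phi_j$ is subharmonic and tends to $-\infty$ at infinity. The maximum principle gives
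$$
p_j\le Ce^{-\beta\zeta/2}\quad\text{on }\mathbb C. \tag{5}
$$

Let $\mathcal G$ be the event that $z_j\in\Sigma$, $|z_i-z_j|\ge e^{-\lambda^2}$ and $p_j(z_j)\ge e^{-\lambda^2}$ for all $i\neq j$. Its probability estimate follows from (5) and Assumption II.1. For the last condition, use $\mathbb P(z_j\in\Sigma,\ p_j(z_j)<e^{-\lambda^2})\le|\Sigma|e^{-\lambda^2}$.

The function $\phi$ is subharmonic outside $S$, including at infinity, where it vanishes. Thus $M:=\sup_S\phi=\sup_{\mathbb C}\phi\ge0$. On $\mathcal G$ we have $q(z)/q(z_j)\le Ce^{\lambda^2}$ for $z\in S$, and therefore $M\le\phi_j(z_j)+C\lambda^2$.

By separation, $\phi_j$ varies by at most $1$ on the disc $B(z_j,e^{-2\lambda^2})$. Hence $\phi\ge M-C\lambda^2+\log|\cdot-z_j|$ on that disc, and $\phi\ge M-C\lambda^2$ on its boundary. Outside these $n$ discs $\phi$ is superharmonic, so $\phi\ge M-C\lambda^2$ there. Evaluation at infinity gives $M\le C\lambda^2$. This proves (4).

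Finally, (5) gives $\mathbb P(\min_j|z-z_j|\le\varrho)\le Cn\varrho^2$, which yields the bound on $\psi$. Harmonicity is immediate. ∎

Let $\Sigma^+$ be the $R$-neighbourhood of $\Sigma$. For a scalar, vector or matrix function $h$, put
$$
h^*(z)=\sup_{B(z,R)}\big(|h|+R^2|Dh|\big).
$$

**Corollary II.3.** *The following estimates hold on $\mathcal G$.*

*(a) If $g\in C^2$ is supported in a disc of radius $\varrho\ge1$, then $\int g\,d\nu\prec\varrho^2\|D^2g\|_\infty$. Also $|\nu|(B(z,\varrho))\prec\varrho^2$.*

*(b) $\|\nabla\phi\|_{L^{3/2}(B(z,1))}\prec1$, and $D^j(\phi*\chi_s)(z)\prec(s+\operatorname{dist}(z,\Sigma))^{-j}$.*

*(c) If $k$ is supported in $B(0,2s)$ and $|D^jk(z)|\lesssim|z|^{-j}$ for $j\le2$, then $\int_{w\ne z}k(z-w)\,d\nu(w)\prec1$.*

*(d) If $D^ja\prec s^{-j}$ for $j\le2$ and $h\in C^1$, then $\int ah\,d\nu\prec s^{-2}\int_{\Sigma^+}h^*$.*

*Proof.* By (4), $\int_{B(z,1)}|\phi|\prec1$. Part (a) follows from $\int g\,d\nu=\frac1{2\pi}\int\phi\Delta g$ and the bound on $\rho$.

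For the first estimate in (b), subtract the potential of $\nu|_{B(z,2)}$; the remainder is harmonic in that disc. For the second, differentiate the mollifier and use harmonicity outside $\Sigma$.

For (c), decompose $k$ into $O(\lambda)$ dyadic pieces and one piece supported in $B(0,2)$, and apply (a). For (d), use a partition of unity on the scale $s$, replace $h$ by a constant on each piece, and apply (a). ∎

## III. Shear stress and the Ward identity

Split $\log|\cdot|=\mathsf g+\mathsf k$, where $\mathsf g=\log|\cdot|*\chi_s*\chi_s$. By Newton's theorem, $\mathsf k$ is supported in $B(0,s)$, and
$$
\nabla\mathsf k(z)=\mathsf m(z)\frac z{|z|^2},
$$
where $\mathsf m$ is radial and smooth, $\mathsf m(0)=1$, and $|D^j\mathsf m|\lesssim s^{-j}$. The short-range shear stress is the complex measure
$$
T(dz)=\Big(\int_{w\ne z}\mathsf m(z-w)\frac{\overline{z-w}}{z-w}\,d\nu(w)\Big)\nu(dz).
$$
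On $\mathcal G$ it is supported in $\Sigma$, and $|T|(B(z,1))\prec1$ by Corollary II.3.

### A. The gas sustains no shear stress

**Proposition III.1.** *If $B(p,R)\subset S$, then*
$$
\mathbb E\Big[\mathbf 1_{\mathcal G}\int\chi_R(z-p)\,dT(z)\Big]\prec\frac1s .
$$

*Proof.* **Step 1: the deformation.** Fix $e\in\mathbb C$ with $|e|=1$. The real-linear map $Bz=2iz+e\bar z$ has trace zero and satisfies $B^2=-3I$. Thus $M=\exp(B/s)$ preserves area, and it preserves a centred ellipse $\Omega\subset B(0,r)$ with both axes comparable to $r$. Moreover $\det(I-M)\asymp s^{-2}$.

For $\xi\in\mathbb C$, let $\Phi_\xi(z)=\xi+M(z-\xi)$ on $\Omega_\xi=\xi+\Omega$, and $\Phi_\xi(z)=z$ elsewhere. This is an area-preserving bijection. Write $\langle\cdot\rangle$ for the average over $\xi$ with density $\chi_R(\xi-p)$. Put
$$
H=-\sum_{i\ne j}\log|z_i-z_j|+\sum_jQ(z_j),\qquad \mathcal H=\frac\beta2H-\sum_jf(z_j),\qquad X=\langle\mathcal H\circ\Phi_\xi-\mathcal H\rangle,
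$$
where $\Phi_\xi$ acts on every particle. A change of variables and Jensen's inequality give $\mathbb Ee^{-X}\le1$. Hence $\mathbb EX\ge0$.

On the set of $\xi$ for which $z_i\in\Omega_\xi$ and $z_j\notin\Omega_\xi$, the difference $\Phi_\xi z_i-z_j$ is affine in $\xi$, with Jacobian comparable to $s^{-2}$. Therefore
$$
\Big\langle\mathbf 1_{z_i\in\Omega_\xi,\,z_j\notin\Omega_\xi}\log_+\frac{s^{-100}}{|\Phi_\xi z_i-z_j|}\Big\rangle\lesssim s^{-198}R^{-2}. \tag{6}
$$
In particular $X\le n^C$ for every configuration, so $\mathbb E[X\mathbf 1_{\mathcal G}]\ge-1$. From now on we work on $\mathcal G$.

**Step 2: reduction to $\nu$.** We have
$$
H=-\iint_{z\ne w}\log|z-w|\,d\nu\,d\nu+\sum_j\zeta(z_j)+\text{const},
$$
and $\zeta=0$ on $\Omega_\xi$. Put $\nu_\xi=\nu|_{\Omega_\xi}$ and $\tilde\nu_\xi=(\Phi_\xi)_\#\nu_\xi-\nu_\xi$. After the deformation, $\nu$ becomes
$$
\nu+\tilde\nu_\xi+\big((\Phi_\xi)_\#\mu-\mu\big).
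$$
The last measure lives on $\Omega_\xi$ and has density $O(r/L)$. By (4) and $|\tilde\nu_\xi|(\mathbb C)\prec r^2$, its contribution to the energy is $\prec r^5/L$. The change of $\sum f(z_j)$ is $\prec r^3/L$. It remains to estimate
$$
\iint_{z\ne w}\big(\log|z-w|-\log|\Phi_\xi z-\Phi_\xi w|\big)\,d\nu\,d\nu. \tag{7}
$$

**Step 3: the contribution of $\mathsf k$.** A pair with exactly one point in $\Omega_\xi$ contributes only if both points are within $2s$ of $\partial\Omega_\xi$. The contributing pairs have $|\nu|\otimes|\nu|$-mass $\prec rs^3$. The logarithmic singularity is controlled by separation before the deformation, and by (6) after it. For (6), only $\prec R^2r^2$ particle pairs are relevant. The total contribution of these pairs, averaged over $\xi$, is thus $\prec rs^3$.

For a pair inside $\Omega_\xi$, with difference $u=z-w$, Taylor's formula gives
$$
\mathsf k(u)-\mathsf k(Mu)=-s^{-1}\mathsf m(u)\operatorname{Re}(e\bar u/u)+s^{-2}k(u),
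$$
where $k$ satisfies the hypothesis of Corollary II.3(c). Dropping the restriction $w\in\Omega_\xi$ costs $\prec rs^3$. Since $rs^3=r^2/s^2$, the averaged contribution of $\mathsf k$ to (7) is
$$
-s^{-1}\operatorname{Re}\big(e\langle T(\Omega_\xi)\rangle\big)+O_\prec(r^2/s^2). \tag{8}
$$

**Step 4: the contribution of $\mathsf g$.** This contribution equals
$$
-2\int(\mathsf g*\nu)\,d\tilde\nu_\xi+\frac1{2\pi}\int\big|\widehat{\tilde\nu_\xi}(q)\big|^2\,\frac{|\widehat\chi(sq)|^2}{|q|^2}\,d^2q. \tag{9}
$$
The function $h=\mathsf g*\nu$ satisfies $D^jh\prec s^{-j}$. The first integral is $\int_{\Omega_\xi}(h\circ\Phi_\xi-h)\,d\nu$. A partition of unity on the scale $s$ and Corollary II.3(a) bound it by $O_\prec(r^2/s^2+rs)$. The term $rs$ accounts for the pieces meeting $\partial\Omega_\xi$.

We bound the second integral on average. Since $\tilde\nu_\xi$ has mass zero, $\widehat{\tilde\nu_\xi}(q)\prec|q|r^3$. The region $|q|\le r^{-3}$ therefore contributes $\prec1$. Elsewhere we use
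$$
|\widehat{\tilde\nu_\xi}(q)|\le|\widehat{\nu_\xi}(q)|+|\widehat{\nu_\xi}(M^{\mathsf T}q)|
$$
and change variables in the second term.

Let $\nu'$ be $\nu$ multiplied by a standard cutoff that equals one on $B(p,R)$ and is supported in $B(p,2R)$. The Bessel estimate for an ellipse is
$$
|\widehat{\mathbf 1_\Omega}(q)|^2\lesssim E(q):=r^4(1+r|q|)^{-3}.
$$
Plancherel's theorem in the variable $\xi$ now bounds the average of the remaining integral by $CR^{-2}\int J\,|\widehat{\nu'}|^2$, where
$$
J(q')=\int_{|q|\ge r^{-3}/2}\frac{E(q'-q)}{|q|^2(1+s|q|)^4}\,d^2q .
$$
We always have $J\prec r^4$. For $|q'|\ge1/r$, split the integral at $|q|=|q'|/2$ and use $\int E\lesssim r^2$. This gives
$$
J(q')\prec r|q'|^{-3}+r^2|q'|^{-2}(1+s|q'|)^{-4}.
$$

For $K\ge1/r$ we also have
$$
\int_{|q|\le K}|\widehat{\nu'}|^2\lesssim\|\nu'*\chi_{1/K}\|_2^2\prec R^2\min(K^4,K^2).
$$
Indeed, Corollary II.3(a) gives $\nu'*\chi_{1/K}\prec K^2$ pointwise. For $K\le1$ we use the area of the support, and for $K\ge1$ the $L^1$ bound $O_\prec(R^2)$.

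Summation over dyadic $K$ gives $R^{-2}\int J|\widehat{\nu'}|^2\prec r+r^2/s^2$. Thus the average of (9) is $\prec r^2/s^2$.

**Step 5: conclusion.** The function $\chi_R*\mathbf 1_\Omega$ differs from $|\Omega|\chi_R$ by $O(r^3/R^3)$, so
$$
\langle T(\Omega_\xi)\rangle=|\Omega|\int\chi_R(z-p)\,dT(z)+O_\prec(r^3/R).
$$
Insert this into (8) and use $\mathbb E[X\mathbf 1_{\mathcal G}]\ge-1$. We obtain
$$
\operatorname{Re}\Big(e\,\mathbb E\Big[\mathbf 1_{\mathcal G}\int\chi_R(z-p)\,dT\Big]\Big)\lesssim\frac{\lambda^C}s .
$$
Since the phase $e$ is arbitrary, the proposition follows. ∎

### B. The linearized Ward identity

For a vector field $v\in C_c^2$, define the seminorm
$$
\|v\|=\int(Dv)^*\,\omega+\frac1s\sup_{z,\ \varrho\ge L}\frac1\varrho\int_{B(z,\varrho)\cap\Sigma^+}v^*,
\qquad
\omega=\frac{\mathbf 1_S}s+\Big(1+\frac{\operatorname{dist}(\cdot,\Gamma)}R\Big)^{-2}.
$$
Note that $\omega\gtrsim1/s$ on $\Sigma^+$. Put $\theta=1-\beta/4$.

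**Proposition III.2.** *For every $v\in C_c^2$,*
$$
\beta\int v\cdot\nabla\psi\,d\mu-\frac\beta2\,\mathbb E\Big[\mathbf 1_{\mathcal G}\sum_jv\cdot\nabla\zeta(z_j)\Big]+\theta\int\operatorname{div}v\,d\mu+\int v\cdot\nabla f\,d\mu\prec\|v\|. \tag{10}
$$

*Proof.* Put
$$
A_v=\iint_{z\ne w}\frac{(v(z)-v(w))\cdot(z-w)}{|z-w|^2}\,d\nu\,d\nu .
$$
Expanding $\sum\delta_{z_j}=\nu+\mu$ shows that the derivative of $H$ along $v$ is
$$
\sum_jv\cdot\nabla\zeta(z_j)-2\int v\cdot\nabla\phi\,d\mu-A_v .
$$
The substitution $z_j\mapsto z_j+\varepsilon v(z_j)$ therefore gives the Ward identity
$$
\mathbb E\Big[\sum_j\Big(\operatorname{div}v+v\cdot\nabla f-\frac\beta2v\cdot\nabla\zeta\Big)(z_j)+\beta\int v\cdot\nabla\phi\,d\mu+\frac\beta2A_v\Big]=0. \tag{11}
$$
Apply it to $v$ times a cutoff that equals one near $\Sigma$ and is supported in the unit neighbourhood of $\Sigma$. Every term is then at most $n^C\|v\|$. We may thus insert $\mathbf 1_{\mathcal G}$ at a cost $O(\|v\|)$, and on $\mathcal G$ the cutoff has no effect.

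By Corollary II.3(d), the sums of $\operatorname{div}v$ and of $v\cdot\nabla f$ equal their $\mu$-integrals up to $O_\prec(\|v\|)$. For the second sum we use $(\nabla f)^*\lesssim\ell^{-1}\mathbf 1_{B(z_*,2\ell)}$. It remains to prove
$$
\mathbb E[\mathbf 1_{\mathcal G}A_v]=-\frac12\int\operatorname{div}v\,d\mu+O_\prec(\|v\|). \tag{12}
$$

*The part of $A_v$ coming from $\mathsf g$.* With $\phi_s=\phi*\chi_s$, this part is $2\int\nabla\phi_s\cdot((v\nu)*\chi_s)$. Taylor expansion of $v$ and Corollary II.3(a) give
$$
(v\nu)*\chi_s=\frac{v\,\Delta\phi_s}{2\pi}+O_\prec\big(s^{-1}(Dv)^*\mathbf 1_{\Sigma^+}\big).
$$
Integration by parts gives $|\int v\cdot\nabla\phi_s\,\Delta\phi_s|\lesssim\int|Dv||\nabla\phi_s|^2$. By Corollary II.3(b), this part of $A_v$ is $\prec\|v\|$.

*The part coming from $\mathsf k$.* Regard $v$ as a complex function, and replace $v(z)-v(w)$ by $\partial v(z)(z-w)+\bar\partial v(z)\overline{(z-w)}$. The error is $\prec s^3R^{-2}\int_{\Sigma^+}(Dv)^*$. What remains is
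$$
\frac12\int\operatorname{div}v\,(\mathsf m*\nu)\,d\nu-\frac12\sum_j\operatorname{div}v(z_j)+\operatorname{Re}\int\bar\partial v\,dT. \tag{13}
$$
The sum appears because the diagonal is excluded from $A_v$. By Corollary II.3(d), the first two terms equal the right side of (12).

In the last term, replacing $\bar\partial v$ by $\bar\partial v*\chi_R$ costs $\prec R^{-1}\int_{\Sigma^+}(Dv)^*$. It leaves
$$
\operatorname{Re}\int\bar\partial v(p)\Big(\int\chi_R(z-p)\,dT(z)\Big)d^2p .
$$
If $B(p,R)\subset S$, the inner integral has expectation $\prec1/s$ on $\mathcal G$, by Proposition III.1. For other $p$, it is $\prec1$ and vanishes unless $\operatorname{dist}(p,\Gamma)\le R$. The expectation is thus $\prec\int|Dv|\,\omega$. This proves (12). ∎

## IV. A general central limit theorem

We need two geometric notions.

A point $z_0\in\partial S$ is **flat** if, in suitable orthonormal coordinates centred at $z_0$, the following hold in $B(0,L)$:
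$$
\{y\le-1/L\}\subset S\subset\{y\le1/L\},\qquad |\nabla\zeta-4\pi\rho(z_0)y_+e_y|\le1/L. \tag{14}
$$
Integrating the gradient shows that $\Gamma\subset\{|y|\lesssim\lambda\}$ in $B(0,L/2)$.

A field $v\in C_c^2$ is **tangent** if $\operatorname{div}(\rho v\mathbf 1_S)=\mathbf 1_S\operatorname{div}(\rho v)$ as distributions. For $m\in L^1(S)$, define its transport cost
$$
\mathfrak d(m)=\inf_{v\text{ tangent}}\Big(\|v\|+\int\sup_{B(z,1)\cap\Sigma}|v\cdot\nabla\zeta|\,d^2z+\|m-\operatorname{div}(\rho v)\|_{L^1(S)}\Big),
$$
where an empty supremum is zero. This is a seminorm, and $\mathfrak d(m)\le\|m\|_1$.

Call $p$ **deep** if $B(p,4d_0)\subset S$, and write $\chi^p=\chi_{d_0}(\cdot-p)$.

**Theorem IV.1.** *Let Assumption II.1 hold. Let $\mathcal O$ be an open set, and let $\mathcal O^+$ be its $L$-neighbourhood. Suppose that:*

*(G1) Every point of $\partial S\cap\mathcal O^+$ is flat, and $\Sigma\cap\mathcal O^+$ lies within distance $d_1/2$ of $S$.*

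*(G2) $\mathfrak d(\chi^p-\chi^q)\prec1/s$ for all deep points $p,q\in\mathcal O^+$.*

*(G3) $\ell^{-2}\int_{B(z_*,\ell)}\Pi\prec1/s$. Here $\Pi(z)$ is the probability that Brownian motion from $z$ leaves $\mathcal O$ no later than it hits $S$, so $\Pi=1$ outside $\mathcal O$.*

*Then (2) holds with error $O_\prec(1/s)$.*

We first determine $\psi$ inside the droplet. Put $\tilde f=f-\theta\log\rho$ and $u=\beta\psi+\tilde f$ on $S$. Both are $\prec1$, and $|\nabla\tilde f|\lesssim1/L$.

**Lemma IV.2.** *For $m\in L^1(S)$ we have $\int um\prec\mathfrak d(m)$.*

*Proof.* Let $v$ be tangent, and put $m'=\mathbf 1_S\operatorname{div}(\rho v)$. Then $\int m'=0$ and $\int\operatorname{div}v\,d\mu=\int m'\log\rho$. The first, third and fourth terms of (10) add up to $-\int um'$. The second is controlled by the middle term in the definition of $\mathfrak d$, because unit discs contain $\prec1$ particles. Finally, $\int u(m-m')\prec\|m-m'\|_1$. ∎

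By (G2), there is a constant $c_*\prec1$ such that
$$
u*\chi_{d_0}=c_*+O_\prec(1/s)\quad\text{at all deep points of }\mathcal O^+. \tag{15}
$$
The next lemma carries this information across the boundary.

**Lemma IV.3.** *Let $p\in\overline{\mathcal O}$ have distance $d_1$ from $S$, and let $z_0$ be a nearest point of $S$. Then*
$$
\beta\psi(p)=c_*-\theta-\tilde f(z_0)+O_\prec(1/s).
$$

*Proof.* Use the coordinates (14), translated horizontally so that $p=iy_0$. Then $d_1/2\le y_0\le d_1$. Put $\rho_0=\rho(z_0)$.

Let $G=\frac1{2\pi}(\log|\cdot+i|-\log|\cdot-i|)*\chi$. This function is smooth and odd in $y$. Hence $g_1=G/y$ is smooth, with
$$
|D^jg_1(z)|\lesssim(1+|z|)^{-2-j},\qquad \int_{\mathbb R} g_1(x)\,dx=1 .
$$
Let $\vartheta$ be a radial cutoff equal to one on the unit disc. Set
$$
g(z)=y_0^{-1}g_1(z/y_0)\,\vartheta(z/d_2),\qquad v=ge_y .
$$
These bounds give $\int v^*\prec d_1$ and $\|v\|\prec1/s+R/d_1$.

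In (10), replace $\mu$ by $\rho_0\mathbf 1_{y<0}$, and replace $\sum v\cdot\nabla\zeta(z_j)$ by $4\pi\rho_0\int y_+g\,d\nu$. On unit discs, the two background densities differ by $O(d_2/L+L^{-1/3})$ in $L^3$. By (14), Corollary II.3(b) and Hölder's inequality, the total error is
$$
\prec d_1(d_2/L+L^{-1/3})\lesssim1/s .
$$
The term involving $\nabla f$ is $\prec d_1/L$.

Integration by parts turns the first two terms of (10) into
$$
\beta\rho_0\Big(\int_{\mathbb R}g\psi\,dx-\int_{y<0}\psi\,\partial_yg\Big)
-\beta\rho_0\Big(\int_{\mathbb R}g\psi\,dx+\int_{y>0}\psi\,\Delta(yg)\Big).
$$
The boundary integrals cancel. In the upper half-plane, $\Delta(yg)=-\chi_{y_0}(\cdot-p)$ up to an error $O(d_1/d_2)$ in $L^1$. Also $\int_{y<0}\partial_yg=1+O(d_1/d_2)$. Since $\psi$ is harmonic on the support of $\chi_{y_0}(\cdot-p)$, we obtain
$$
\beta\psi(p)=\beta\int_{y<0}\psi\,\partial_yg-\theta+O_\prec(1/s).
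$$

The function $\mathbf 1_{y<0}\partial_yg$ has $L^1$ norm $O(1)$, and its distributional gradient has mass $O(1/d_1)$. We may therefore replace $\psi$ by $\psi*\chi_{d_0}$ and discard the layer $-5d_0<y<0$, at a cost $\prec d_0/d_1$. All remaining points are deep and lie in $\mathcal O^+$. At these points $\tilde f=\tilde f(z_0)+O(d_2/L)$. Now apply (15). ∎

*Proof of Theorem IV.1.* Define
$$
\Psi=\beta\psi+\tilde f^S+\theta\mathbf 1_{\mathbb C\setminus S}-c_*,\qquad \overline\Psi=\Psi*\chi_{d_0}.
$$
Both are $\prec1$. We estimate $\overline\Psi$ in three regions.

At deep points of $\mathcal O$, (15) gives $\overline\Psi\prec1/s$.

Next let $\mathcal U=\{z\in\mathcal O:\operatorname{dist}(z,S)>d_1\}$. By (G1), $\Psi$ is harmonic in the $d_0$-neighbourhood of $\mathcal U$, so $\overline\Psi=\Psi$ on $\overline{\mathcal U}$. Let $p$ and $z_0$ be as in Lemma IV.3. By flatness, Brownian motion from $p$ hits $S$ within distance $d_2$ of $z_0$ with probability $1-O(d_1/d_2)$. Thus $\tilde f^S(p)=\tilde f(z_0)+O(1/s)$, and the lemma gives $\Psi(p)\prec1/s$. Stopping Brownian motion at its exit from $\mathcal U$ yields
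$$
\overline\Psi(z)\prec1/s+\Pi(z),\qquad z\in\mathcal U .
$$
The same bound is trivial outside $\mathcal O$.

The remaining points lie in $\mathcal O$, within distance $d_1$ of $\partial S$. By flatness, they occupy a fraction $O(d_1/L)$ of any disc of radius $L/4$.

Since $|\Delta f|\lesssim\ell^{-2}\mathbf 1_{B(z_*,\ell)}$, these estimates and (G3) give $\int\overline\Psi\Delta f\prec1/s$. Removing the mollifier costs $\prec d_0\int|\nabla\Delta f|\lesssim d_0/\ell$. Hence $\int\Psi\Delta f\prec1/s$. Using $\int\Delta f=0$, we get
$$
\mathbb E\int f\,d\nu=\frac1{2\pi}\int\psi\Delta f+O(1/s)
=\frac1{2\pi\beta}\Big(-\int f^S\Delta f+\theta\int\big(\mathbf 1_S+(\log\rho)^S\big)\Delta f\Big)+O_\prec(1/s).
$$

The same argument applies when the law is tilted by $af$, uniformly for $0\le a\le1$. In that case $f^S$ is replaced by $af^S$. The left side is then $\frac d{da}\log\mathbb E_ne^{a\operatorname{Fluct}(f)}$. Integration over $a$ proves (2). ∎

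## V. Thin droplets

The main terms of (2) are invariant under rescaling. It therefore remains to verify the hypotheses of Theorem IV.1. For both theorems we take $s=\mathcal L^{1/2000}$, so that $L=\mathcal L^{1/40}$. When $\mathcal L\ge\lambda^C$ with $C$ large, an error $O_\prec(1/s)$ is $O(s^{-1/2})$.

### A. Transport along paths and channels

**Lemma V.1.** *Suppose that the deep points $p,q$ are joined by a path in $S$ on which $\operatorname{dist}(z,\partial S)\gtrsim d_0$ and $\int|dz|/\operatorname{dist}(z,\partial S)\lesssim\lambda$. Then $\mathfrak d(\chi^p-\chi^q)\prec1/s$.*

*Proof.* Consider two bumps $m_0=\chi_{\varrho_0}(\cdot-p_0)$ and $m_1=\chi_{\varrho_1}(\cdot-p_1)$. Assume $\varrho_0\gtrsim d_0$, $\varrho_1/\varrho_0\in[\frac12,2]$, $|p_1-p_0|\le\varrho_0$ and $B(p_0,4\varrho_0)\subset S$. Interpolate centres and radii linearly to get bumps $m_a$, and put
$$
v(z)=\frac1{\rho(z)}\int_0^1m_a(z)\Big(\dot p_a+\frac{\dot\varrho_a}{\varrho_a}(z-p_a)\Big)da .
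$$
Then $v$ is supported in $B(p_0,2\varrho_0)$ and $\operatorname{div}(\rho v)=m_0-m_1$. Moreover $|D^jv|\lesssim\varrho_0^{-1-j}$ for $j\le2$. Hence
$$
\mathfrak d(m_0-m_1)\lesssim1/s+(R/\varrho_0)^2\lesssim1/s .
$$
One passes from $\chi^p$ to $\chi^q$ in $O(\lambda)$ such steps. First adjust the radius dyadically. Then follow the path with radius comparable to the distance from $\partial S$, and finally adjust the radius back. ∎

In a long thin droplet, this argument would need a number of steps comparable to the aspect ratio. The next lemma avoids that loss by letting the gas slide along its boundary.

**Lemma V.2.** *Let $I$ be an interval. Let $\delta\le n^C$ be a positive $1$-Lipschitz function on $I$ with $\int_Idx/\delta\lesssim\lambda$. Suppose that over $I$ the droplet is $\{|y|\le w(x)\}$, that $\rho$ depends only on $x$, and that the following hold over $I$:*

*(i) $L\le w\lesssim\delta$, $|w^{(j)}|\lesssim w^{2-j}/\delta$ for $j=1,2,3$, and $|\rho^{(j)}|\lesssim w^{1-j}/\delta$ for $j=1,2$.*

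*(ii) $R+\operatorname{dist}(z,\Gamma)\gtrsim\big||y|-w(x)\big|$.*

*(iii) On $\Sigma\setminus S$, we have $|y|-w\lesssim\lambda^2$, $|\nabla\zeta|\lesssim\lambda^2$, and $\partial_x\zeta+\operatorname{sgn}(y)w'\partial_y\zeta\prec1/\delta$.*

*Fix a small $c>0$, and let $I'=\{x:[x-cw(x),x+cw(x)]\subset I\}$. Then $\mathfrak d(\chi^p-\chi^q)\prec1/s$ for all deep $p,q$ with real parts in $I'$.*

*Proof.* Let $b_p(x)$ be a standard smooth probability density, centred at $\operatorname{Re}p$ and of half-width $cw(\operatorname{Re}p)/2$. Then $m_p=\mathbf 1_Sb_p/(2w)$ is a probability density on a slab across the droplet.

Up to an $L^1$ error $O(d_0/L)$, the density $m_p$ is a mixture of bumps $\chi^z$ centred at deep points of the slab. Each such point is joined to $p$ by a path as in Lemma V.1: move vertically to the real axis, along it, and vertically again. Thus $\mathfrak d(m_p-\chi^p)\prec1/s$, and likewise for $q$.

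Let $\Theta$ be the compactly supported primitive of $b_p-b_q$. Put
$$
g=\frac{\Theta}{2\rho w},\qquad v=\Big(g,\ y\,\frac{gw'}w\Big).
$$
Cut off $v$ smoothly at $|y|\asymp Y$, where $Y$ is a sufficiently large power of $n$. This field is tangent, and $\operatorname{div}(\rho v)=m_p-m_q$ on $S$.

Let $\mathsf e=1/\delta+\mathbf 1_{I_0}/w$, where $I_0$ is the $R$-neighbourhood of $\operatorname{supp}\Theta'$. Then $\int_I\mathsf e\lesssim\lambda$. By (i),
$$
(Dv)^*\lesssim\frac{\mathsf e(x)}{w(x)}\Big(1+\frac{|y|}{w(x)}\Big)\mathbf 1_{|y|\lesssim Y}.
$$
Integrating in $y$ with the help of (ii) gives
$$
\int(Dv)^*\omega\lesssim\int_I\mathsf e\,\Big(\frac1s+\frac{R\lambda}w\Big)dx\prec\frac1s .
$$
On $\Sigma^+$ we have $v^*\lesssim1/w$, and the vertical sections have length $O(w)$. The second part of $\|v\|$ is therefore $O(1/s)$.

Finally, (iii) gives $v\cdot\nabla\zeta\prec1/(w\delta)$ on $\Sigma\setminus S$, a layer of thickness $O(\lambda^2)$. The middle term in $\mathfrak d$ is thus $\prec1/L$. Hence $\mathfrak d(m_p-m_q)\prec1/s$. ∎

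### B. Almost-Hermitian potentials

We use a standard regularity theorem for the obstacle problem [22, 23]. Suppose $u\ge0$ solves $\Delta u=g\mathbf 1_{u>0}$ in a disc, with $g$ smooth and positive. If $u$ is uniformly close enough to a half-plane solution, then in a smaller disc its free boundary is a smooth graph. Moreover, $u$ is smooth up to this graph from the side $\{u>0\}$. All bounds depend only on bounds for $g$.

*Proof of Theorem I.1.* **Step 1: comparison with the line.** We begin in the original coordinates. Let $\check V_t$ be the largest subharmonic function that is at most $V_t$ and grows at most like $2\log|z|+O(1)$. Define $\check U$ in the same way, with the constraint $\check U\le U$ imposed on $\mathbb R$ only. Up to constants, these functions are $2\int\log|z-w|\,d\sigma_{V_t}(w)$ and $2\int\log|z-x'|\,d\sigma(x')$ [21].

Off the real axis, $\check U$ is the Poisson integral of its boundary values. Since these are at most $U$, Taylor's formula gives $\check U(z)\le U(x)+C|y|$ on bounded sets. Together with the growth of $U$, this gives $\check U\le V_t+Ct$ everywhere. By maximality,
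$$
\check U-Ct\le\check V_t\le\check U. \tag{16}
$$
Put $\zeta_t=V_t-\check V_t$. Then $\zeta_t\ge y^2/t-C|y|$ on bounded sets, and $\zeta_t\ge c\log|z|$ for large $|z|$, uniformly in small $t$. In particular $S\subset\{|y|\le Ct\}$.

**Step 2: the droplet is locally a strip.** Near $x_0$ we have $\check U=U$ on the real axis. Boundary regularity for harmonic functions gives
$$
\check U(z)=U(x)+2\pi\sigma(x)|y|+O(y^2),
$$
with $\sigma$ smooth. For $x_1$ in a small fixed interval around $x_0$, write $Z=X+iY$ and set $\tilde\zeta(Z)=\zeta_t(x_1+tZ)/t$. By (16),
$$
\tilde\zeta=Y^2-2\pi\sigma(x_1)|Y|+O(1+t|Z|^2),\qquad \Delta\tilde\zeta=(2+tU'')\mathbf 1_{\tilde\zeta>0}.
$$

Let $t\to0$ and $x_1\to x_*$. Any subsequential limit solves the obstacle problem in the whole plane. It differs from the solution $(|Y|-\pi\sigma(x_*))_+^2$ by a bounded function. The absolute difference of two solutions is subharmonic, so here it is constant. The constant is zero, as one sees inside the strip.

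The regularity theorem now applies for $t\le t_0$. Over a fixed interval around $x_0$, the droplet is $\{|y|\le w(x)\}$, with $w/t\to\pi\sigma$ uniformly as $t\to0$. In the variable $Z$, its upper boundary is $Y=\tilde w(X)$. Both $\tilde w$ and the restriction of $\tilde\zeta$ to the exterior have uniformly bounded derivatives of every fixed order on bounded sets.

**Step 3: slow variation along the strip.** By (16), $\check V_t$ oscillates by $O(t)$ on discs of radius $t$ near $x_0$. Also $0\le\Delta\check V_t\le C/t$. Hence $h=\partial_x\zeta_t=U'-\partial_x\check V_t$ is bounded near $x_0$.

The function $h$ is continuous, vanishes on $S$, and satisfies $\Delta h=U'''$ outside $S$. Thus $\Delta|h|\ge-C$, and $h=0$ on a real interval. The maximum principle in half-discs gives $|h|\le C|y|$ near $x_0$.

It follows that $\partial_X\tilde\zeta=O(t)$ on bounded sets. This function vanishes on the free boundary and has Laplacian $t^2U'''$ outside the droplet. Schauder estimates give $\|\partial_X\tilde\zeta\|_{C^4}\lesssim t$ up to the boundary.

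Differentiating $\partial_Y\tilde\zeta(X,\tilde w(X))=0$ gives
$$
\partial_X\partial_Y\tilde\zeta+\tilde w'\,\partial_Y^2\tilde\zeta=0
$$
on the boundary, where $\partial_Y^2\tilde\zeta\ge1$. Therefore $\|\tilde w'\|_{C^2}\lesssim t$. The function $\partial_X\tilde\zeta+\tilde w'\partial_Y\tilde\zeta$ and its $Y$-derivative both vanish on the boundary, so
$$
|\partial_X\tilde\zeta+\tilde w'\partial_Y\tilde\zeta|\lesssim t(Y-\tilde w)^2. \tag{17}
$$

**Step 4: the hypotheses.** Dilate the plane by $\Lambda=\sqrt{n/t}$. One unit of $Z$ becomes $W=t\Lambda=\sqrt{nt}\ge L^{40}$. We have $\rho=(2+tU'')/4\pi$, and locally $\zeta=W^2\tilde\zeta(\cdot/W)$. Assumption II.1 follows from Step 1, which also gives $\Sigma\subset\{|y|\lesssim W\}$.

Let $\mathcal O$ be the disc of radius $c\Lambda$ about $\Lambda x_0$, with $c$ small. On the free boundary, $D^2\zeta$ equals $4\pi\rho$ times the projection onto the normal. By Step 2, Taylor's formula gives (14) with errors $O(L^2/W)$. It also shows that $\Sigma$ is locally within $O(\lambda)$ of $S$, and that $|\nabla\zeta|\lesssim\lambda$ there. This proves (G1).

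Lemma V.2 applies with $\delta=\Lambda$. Its hypothesis (i) follows from $\|\tilde w'\|_{C^2}\lesssim t$. Hypothesis (ii) follows from the location of $\Sigma$, and (iii) from (17). This proves (G2).

Finally, $S$ contains the horizontal diameter of $\mathcal O$. Therefore $\Pi(z)\lesssim|y|/\Lambda\lesssim1/\mathcal L$ on the support of $f$, which proves (G3). ∎

### C. The elliptic potential

*Proof of Theorem I.3.* Dilate by $\Lambda=\sqrt{n/(1-\tau^2)}$. Then $Q=|z|^2-\tau\operatorname{Re}z^2$ and $\rho=1/\pi$. The semi-axes are $a=(1+\tau)\Lambda$ and $b=(1-\tau)\Lambda$, with $ab=n$. Put $\delta_*=1+n/b^3$. In these coordinates, the hypothesis gives
$$
b,\ \ell\gtrsim\mathcal L,\qquad \min\big(a,\ \ell+\operatorname{dist}(z_*,\{\pm a\})\big)\gtrsim\mathcal L\,\delta_*. \tag{18}
$$
Let $\delta_1=L^{20}\delta_*$, and let $\mathcal O$ be the complement of the two closed discs of radius $\delta_1$ about the tips $\pm a$.

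**Step 1: explicit formulae.** Use the elliptic coordinates
$$
z=\mathcal Z(\xi+i\eta):=\frac{a+b}2e^{\xi+i\eta}+\frac{a-b}2e^{-\xi-i\eta}=z_\eta\cosh\xi+\mathbf n_\eta\sinh\xi,
$$
where $z_\eta=a\cos\eta+ib\sin\eta$ is a boundary point and $\mathbf n_\eta=b\cos\eta+ia\sin\eta$ is normal to the boundary there. The exterior is $\{\xi>0\}$. In the exterior, the Cauchy transform of $\mu$ is $2ne^{-\xi-i\eta}/(a+b)$. Substitution and integration in $\xi$ give
$$
\nabla\zeta=4\mathbf n_\eta\sinh\xi,\qquad \zeta=2|\mathbf n_\eta|^2\sinh^2\xi+n(\sinh2\xi-2\xi). \tag{19}
$$
Assumption II.1 follows.

Put $h_\eta=|\mathbf n_\eta|^2/a$. Then
$$
h_\eta\asymp b^2/a+a-|\operatorname{Re}z_\eta|\gtrsim\operatorname{dist}(z_\eta,\{\pm a\}).
$$
For $z\in\Sigma\setminus S$, (19) gives $|\mathbf n_\eta|\sinh\xi\le\lambda$ and $\xi^3\lesssim\lambda^2/n$. Hence $|\nabla\zeta|\le4\lambda$ and
$$
|z-z_\eta|\lesssim\lambda+a\xi^2\lesssim\lambda+\min\big(\lambda^2/h_\eta,\ \lambda^2n^{1/3}/b\big). \tag{20}
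$$
Note that $n^{1/3}/b\le\delta_*$. Thus every such point is either within $O(\lambda^2)$ of $z_\eta$, or within $O(\lambda^2\delta_*)$ of a tip.

**Step 2: flatness.** If $z_\eta\in\mathcal O^+$, then $h_\eta\gtrsim\delta_1$ and
$$
b|\mathbf n_\eta|/a=(h_\eta b^3/n)^{1/2}\gtrsim L^{10}. \tag{21}
$$
We have $\mathcal Z'(i\eta)=\mathbf n_\eta$, and $|\mathcal Z''|\lesssim a$ nearby. On the disc of radius $2L/|\mathbf n_\eta|$ about $i\eta$, the map $\mathcal Z$ is therefore injective and affine up to an error $O(L^2/h_\eta)$. Its image covers $B(z_\eta,L)$.

By (21), $|\xi|<b/a$ on this disc. Points with $-b/a<\xi\le0$ lie in $S$. Thus $S$ is given by $\xi\le0$ in $B(z_\eta,L)$. Now (19) gives (14) with errors $O(L^2/h_\eta)$. Together with (20), this proves (G1).

**Step 3: transport.** Put $\delta(x)=a-|x|$ and $\delta_2=c\max(\delta_1,b^2/a)$, with $c$ small. Let $I=\{\delta\ge\delta_2/2\}$. On $I$ the half-width $w=b\sqrt{1-x^2/a^2}$ satisfies
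$$
L^{10}\lesssim w\asymp b\sqrt{\delta/a}\lesssim\delta,\qquad |w^{(j)}|\lesssim w\delta^{-j}.
$$
This gives hypothesis (i) of Lemma V.2. Hypothesis (ii) follows from convexity, the bound $|w'|\lesssim1$, and (20). For (iii), note that $\nabla\zeta(z)$ is normal to the boundary at $z_\eta$. For $y>0$, it follows that
$$
|\partial_x\zeta+w'\partial_y\zeta|=|w'(x)-w'(\operatorname{Re}z_\eta)|\,|\partial_y\zeta|\prec1/\delta,
$$
and the case $y<0$ is symmetric. The lemma thus links all deep points with $\delta(\operatorname{Re}p)\ge\delta_2$.

Any other deep point $p\in\mathcal O^+$ satisfies $\delta_1\lesssim\delta_2+b^2/a$. For small $c$, this forces $\delta_1\lesssim b^2/a$. Let $p'=\pm(a-b^2/a)$ be the centre of curvature of the nearer tip. Then
$$
B(p',b^2/a)\subset S,\qquad |p-p'|\lesssim b^2/a,\qquad \delta(p')\ge\delta_2 .
$$
By convexity, the segment $[p,p']$ satisfies the hypotheses of Lemma V.1. This proves (G2).

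**Step 4: avoiding the tips.** Since $S\supset[-a,a]$, the harmonic measure estimate for a slit annulus gives
$$
\Pi(z)\lesssim\Big(\frac{\delta_1}{\min(a,\operatorname{dist}(z,\{\pm a\}))}\Big)^{1/2}.
$$
By (18), its average over $B(z_*,\ell)$ is $O((L^{20}/\mathcal L)^{1/2})=O(\mathcal L^{-1/4})$. This proves (G3). ∎

### D. The limiting variances

*Proof of Corollaries I.2 and I.4.* In each case $\mathcal L$ grows like a positive power of $n$. Formula (2) thus holds with error $o(1)$ for every fixed real multiple of $F$. The term involving $\log\Delta V$ is $O(t)$ for (3), and it vanishes for the elliptic potential.

Let $S_n$ be the droplet in the coordinates of $F$. It converges locally to a set $S_\infty$. For Corollary I.2, Step 2 of Section V B identifies $S_\infty$ as $\mathbb C$, $\{|y|\le\pi\kappa\sigma(x_0)\}$ or $\mathbb R$. For Corollary I.4, it is read off from the equation of the ellipse.

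More precisely, compact sets disjoint from $S_\infty$ are eventually disjoint from $S_n$. Compact subsets of the relative interior of $S_\infty$ are eventually contained in $S_n$. It follows that $\int_{S_n}\Delta F\to\int_{S_\infty}\Delta F$.

The first property and the variational definition of $\mathcal D$ give $\limsup\mathcal D_{S_n}(F)\le\mathcal D_{S_\infty}(F)$. For the converse, take near-minimizers $h_n$. They have bounded Dirichlet energy and vanish on a fixed segment, so they are bounded in $H^1_{\rm loc}$. Every weak limit vanishes on $S_\infty$, by the second property. Lower semicontinuity and the Dirichlet principle give the reverse inequality.

The Laplace transforms therefore converge to that of a Gaussian with variance $\mathcal D_{S_\infty}(F)/(2\pi\beta)$. This gives convergence in distribution and of all moments. Finally, the harmonic extension of a function $g$ from a line to a half-plane has energy
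$$
\frac1{2\pi}\iint\Big|\frac{g(x)-g(x')}{x-x'}\Big|^2dx\,dx',
$$
which yields the formulae of Corollary I.2. ∎

## References

[1] K. Johansson, *On fluctuations of eigenvalues of random Hermitian matrices*, Duke Math. J. 91 (1998).

[2] F. Bekerman and A. Lodhia, *Mesoscopic central limit theorem for general β-ensembles*, Ann. Inst. H. Poincaré Probab. Stat. 54 (2018).

[3] K. Johansson and T. Wolfs, *Limit theorems for Coulomb gases on a Jordan curve in an external potential*, arXiv:2609.20675.

[4] B. Rider and B. Virág, *The noise in the circular law and the Gaussian free field*, Int. Math. Res. Not. (2007).

[5] Y. Ameur, H. Hedenmalm and N. Makarov, *Random normal matrices and Ward identities*, Ann. Probab. 43 (2015).

[6] T. Leblé and S. Serfaty, *Fluctuations of two-dimensional Coulomb gases*, Geom. Funct. Anal. 28 (2018).

[7] R. Bauerschmidt, P. Bourgade, M. Nikula and H.-T. Yau, *The two-dimensional Coulomb plasma: quasi-free approximation and central limit theorem*, Adv. Theor. Math. Phys. 23 (2019).

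[8] S. Serfaty, *Gaussian fluctuations and free energy expansion for Coulomb gases at any temperature*, arXiv:2003.11704.

[9] Y. V. Fyodorov, B. A. Khoruzhenko and H.-J. Sommers, *Almost Hermitian random matrices: crossover from Wigner–Dyson to Ginibre eigenvalue statistics*, Phys. Rev. Lett. 79 (1997).

[10] M. Bender, *Edge scaling limits for a family of non-Hermitian random matrix ensembles*, Probab. Theory Relat. Fields 147 (2010).

[11] Y. Ameur and S.-S. Byun, *Almost-Hermitian random matrices and bandlimited point processes*, Anal. Math. Phys. 13 (2023).

[12] Y. Ameur, *Bulk universality of scaling limits for the almost Hermitian Coulomb gas*, arXiv:2610.25364.

[13] L. D. Molag, G. Akemann and M. Duits, *Fluctuations in various regimes of non-Hermiticity and a holographic principle*, arXiv preprint (December 2024).

[14] Y. Ameur, *A localization theorem for the planar Coulomb gas in an external field*, arXiv:1907.00923.

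[15] E. Thoma, *A maximum principle for the Coulomb gas: microscopic density bounds, confinement estimates, and high temperature limits*, arXiv:2501.02733.

[16] Y. Ameur and J. L. Romero, *The planar low temperature Coulomb gas: separation and equidistribution*, arXiv:2010.10179.

[17] G. Lambert, T. Leblé and O. Zeitouni, *Law of large numbers for the maximum of the two-dimensional Coulomb gas potential*, arXiv:2303.09912.

[18] A. Zabrodin and P. Wiegmann, *Large N expansion for the 2D Dyson gas*, J. Phys. A 39 (2006).

[19] J. Fröhlich and C.-E. Pfister, *On the absence of spontaneous symmetry breaking and of crystalline ordering in two-dimensional systems*, Commun. Math. Phys. 81 (1981).

[20] T. Leblé, *The two-dimensional one-component plasma is hyperuniform*, arXiv:2104.05109.

[21] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer (1997).

[22] L. A. Caffarelli, *The obstacle problem revisited*, J. Fourier Anal. Appl. 4 (1998).

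[23] D. Kinderlehrer and L. Nirenberg, *Regularity in free boundary problems*, Ann. Scuola Norm. Sup. Pisa 4 (1977).
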